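# Freeze the parameters, then cut: a short proof of Tatti's segmentation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tatti's pruning method for sequence segmentation rests on one theorem: under a log-linear model, any segmentation can be replaced, without loss of likelihood, by one in which a hyperplane separates the suffix means of each segment from the prefix means of the next. We prove it by fixing the model parameters once and taking a best monotone labelling of the data. The separating direction is then the difference of two parameter vectors. The proof uses no auxiliary lemma, passage to a limit, or iteration. It holds in every dimension, even when the likelihood is unbounded or has no maximizer. We also determine exactly when the number of segments can be preserved.

## 1. The theorem

Fix data $D_1,\dots,D_L\in\mathbb R^N$, a nonempty parameter set $\Theta\subseteq\mathbb R^N$, and any function $Z:\Theta\to\mathbb R$.

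A *segment* is a nonempty interval of indices. A *segmentation* $P=(I_1,\dots,I_K)$ is a partition of $\{1,\dots,L\}$ into segments, listed from left to right. Its *score* is

$$
\operatorname{sc}(P)=\sum_{k=1}^K\ \sup_{r\in\Theta}\ \sum_{i\in I_k}\bigl(Z(r)+r^TD_i\bigr)\ \in(-\infty,+\infty].
$$

For a log-linear model $q(x)\exp(Z(r)+r^TS(x))$ and $D_i=S(x_i)$, this is the optimized log-likelihood, up to a term that does not depend on $P$.

For a segment $A$, write $\operatorname{av}(A)=|A|^{-1}\sum_{i\in A}D_i$. The *difference set* of consecutive segments $I,J$ is

$$
\operatorname{diff}(I,J)=\{\operatorname{av}(A)-\operatorname{av}(B): A\text{ a suffix of }I,\ B\text{ a prefix of }J\}.
$$

Suffixes and prefixes are nonempty and may be the whole segment.

A set $V\subseteq\mathbb R^N$ is a *cover* if for every $y\in\mathbb R^N$ some $v\in V$ has $y^Tv\ge0$. So $V$ is not a cover exactly when some $y$ has $y^Tv<0$ for all $v\in V$. Call a segmentation *separated* if $\operatorname{diff}(I,J)$ is not a cover for any two consecutive segments $I,J$.

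**Theorem 1** (Tatti [1, Theorem 1]). *For every segmentation $P$ with $K$ segments there is a separated segmentation $P'$ with at most $K$ segments and $\operatorname{sc}(P')\ge\operatorname{sc}(P)$.*

The statement in [1] does not mention the number of segments of $P'$. We include the bound because without it one could simply cut the data into maximal constant runs. The bound "at most $K$" is what the proof in [1] gives, since it moves cuts and allows a segment to vanish. It cannot in general be replaced by "exactly $K$": for $D=(0,0)$, the only segmentation with two segments has difference set $\{0\}$, which is a cover.

## 2. Previous work and what is new

**The known proof.** The only earlier proof of Theorem 1 that I know is the original one [1, Appendix A.1]. It has three stages.

1. Two auxiliary functions and a lemma describe how the score at fixed parameters changes when a cut moves.
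2. An auxiliary theorem treats two segments. If their difference set is a cover, then some move of the cut to the right raises the score, or some move to the left does not lower it. The proof takes $\varepsilon$-optimal parameters and uses the cover to select two moves. It compares them through a chain of inequalities, rescaling by the ratio of their lengths, and lets $\varepsilon\to0$.
3. The auxiliary theorem is applied repeatedly, and a termination argument shows that the process stops. Repetition is needed because repairing one cut can spoil a neighbouring cut.

**Related results.** For a single change, Romano, Eckley, Fearnhead and Rigaill [2] show that it suffices to consider locations on the convex hull of the cumulative sums, in the univariate Gaussian case. Pishchagina, Romano, Fearnhead, Runge and Rigaill [3] extend this to multivariate exponential families. These results are geometric counterparts of stage 2. They concern one cut, so they do not replace stage 3.

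**Borrowed ideas.** Comparing cuts at fixed parameter values is used in [1–3] and underlies Rigaill's functional pruning [4]. Fixing all parameters and reassigning the data is the assignment step of Lloyd's algorithm [5] and of segmental $K$-means [6]. Separation properties of optimal unordered partitions are classical; see Barnes, Hoffman and Rothblum [7]. The preference for leftward cuts in a tie is already in [1].

**What is new.**

- Section 3 replaces all three stages by one extremal choice, which settles every cut at once and exhibits the separating directions. That section is the entire proof of Theorem 1, and it invokes no outside result.
- Section 4 shows that $P'$ can have exactly $K$ segments if and only if the data have at least $K$ maximal constant runs. This is an addition to Theorem 1 and is not needed for its proof.

## 3. Proof of Theorem 1

**Freeze the parameters.** Let $P=(I_1,\dots,I_K)$. Choose $r_1,\dots,r_K\in\Theta$ so that, with $f_k(x)=Z(r_k)+r_k^Tx$, the number

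$$
w=\sum_{k=1}^K\sum_{i\in I_k}f_k(D_i)
$$

exceeds every segmentation score that is smaller than $\operatorname{sc}(P)$. This is possible because there are finitely many segmentations and $\operatorname{sc}(P)$ is the supremum of such sums. (If maximum-likelihood parameters exist, they will do.)

**Relabel.** Among all labellings $1\le a_1\le\dots\le a_L\le K$ by integers, let $a$ be the lexicographically largest maximizer of

$$
W(a)=\sum_{i=1}^L f_{a_i}(D_i).
$$

Not every label has to be used. The blocks of equal labels form a segmentation $P'$ with at most $K$ segments. Labelling each $I_k$ by $k$ gives the value $w$, so $\operatorname{sc}(P')\ge W(a)\ge w$. By the choice of $w$, this forces $\operatorname{sc}(P')\ge\operatorname{sc}(P)$.

**Exchange.** Let $I,J$ be consecutive segments of $P'$, with labels $s<t$, and put $g=f_t-f_s$. Giving a suffix $A$ of $I$ the label $t$ produces a lexicographically larger nondecreasing labelling, so it strictly lowers $W$. Giving a prefix $B$ of $J$ the label $s$ also produces a nondecreasing labelling, so it does not raise $W$. That is,

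$$
\sum_{i\in A}g(D_i)\ <\ 0\ \le\ \sum_{i\in B}g(D_i). \tag{1}
$$

Since $g$ is affine, dividing the sums by $|A|$ and $|B|$ gives $g(\operatorname{av}(A))<0\le g(\operatorname{av}(B))$. Hence

$$
(r_t-r_s)^T\bigl(\operatorname{av}(A)-\operatorname{av}(B)\bigr)<0
$$

for all $A$ and $B$, so $\operatorname{diff}(I,J)$ is not a cover. ∎

## 4. Keeping exactly $K$ segments

Let $\rho=1+|\{i<L: D_i\ne D_{i+1}\}|$ be the number of maximal constant runs in the data.

**Theorem 2.** *Every separated segmentation has at most $\rho$ segments. In Theorem 1, $P'$ can be chosen with exactly $\min(K,\rho)$ segments.*

In particular, if adjacent data points are always distinct, then Theorem 1 holds with exactly $K$ segments. The proof splits a segment at an extremum of its centred cumulative sum, as in the classical CUSUM method [8].

*Proof.* If a cut lies between two equal data points, its difference set contains $0$ and is a cover. This proves the first claim.

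For the second, start from the segmentation given by Theorem 1, which has at most $\min(K,\rho)$ segments. Splitting a segment never lowers the score, because both parts may use the same parameter. So it suffices to show that a separated segmentation with fewer than $\rho$ segments stays separated after some further split.

Such a segmentation has a segment $H=[b,e]$ on which the data are not constant. Let $\mu=\operatorname{av}(H)$, and let $j$ be the first index of $H$ with $D_j\ne\mu$. Put

$$
g(x)=(\mu-D_j)^T(x-\mu),\qquad T(n)=\sum_{i=b}^{n}g(D_i)\quad(b-1\le n\le e).
$$

Then $T(b-1)=T(e)=0$ and $T(j)=-\|D_j-\mu\|^2<0$. Hence the first minimizer $m$ of $T$ satisfies $b\le m<e$. Split $H$ into $[b,m]$ and $[m+1,e]$. By the choice of $m$,

$$
T(m)-T(l)<0\le T(n)-T(m)\qquad\text{whenever } b-1\le l<m<n\le e.
$$

This is (1) for every suffix $A=[l+1,m]$ and every prefix $B=[m+1,n]$. As before, the linear part of $g$ shows that the new difference set is not a cover.

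At each old cut, the difference set is unchanged or shrinks, since prefixes of $[b,m]$ are prefixes of $H$ and suffixes of $[m+1,e]$ are suffixes of $H$. A subset of a non-cover is a non-cover, so the new segmentation is separated. ∎

## 5. Two remarks on the proof

**No regularity is needed.** The first step of Section 3 uses only the definition of a supremum. It therefore covers suprema that are not attained, as for a Bernoulli segment of zeros. It also covers infinite suprema, as for a constant segment under the Gaussian model with unknown mean and variance.

The auxiliary theorem of [1], by contrast, needs finite scores. In that Gaussian model, take the observations $(0,0,1)$ and cut after the first. The difference set contains $0$, so it is a cover. The score is $+\infty$, so no move to the right raises it. The only move to the left removes the cut and makes the score finite.

**One pass finds $P'$.** Given $r_1,\dots,r_K$, the labelling of Section 3 is found by a Viterbi-type recursion. Set $V_{L+1}(k)=0$ and

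$$
V_i(k)=\max_{k\le j\le K}\bigl(f_j(D_i)+V_{i+1}(j)\bigr).
$$

By backward induction, $V_i(k)$ is the best value of a nondecreasing labelling of $i,\dots,L$ with all labels at least $k$. Starting from $a_0=1$, take $a_i$ to be the largest $j$ attaining the maximum in $V_i(a_{i-1})$. This yields the lexicographically largest maximizer of $W$. With running maxima over $j$, the cost is $O(KLN)$ arithmetic operations, given the values $Z(r_k)$. The termination argument in [1] bounds the number of repairs only by the number of segmentations.

## References

[1] N. Tatti. Fast sequence segmentation using log-linear models. *Data Mining and Knowledge Discovery* 27 (2013). arXiv:1902.03285.

[2] G. Romano, I. Eckley, P. Fearnhead and G. Rigaill. Fast online changepoint detection via functional pruning CUSUM statistics. *Journal of Machine Learning Research* 24 (2023). arXiv:2110.08205.

[3] L. Pishchagina, G. Romano, P. Fearnhead, V. Runge and G. Rigaill. Online multivariate changepoint detection: leveraging links with computational geometry. arXiv:2311.01174 (2023).

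[4] G. Rigaill. A pruned dynamic programming algorithm to recover the best segmentations with 1 to $K_{\max}$ change-points. arXiv:1004.0887 (2010).

[5] S. P. Lloyd. Least squares quantization in PCM. *IEEE Transactions on Information Theory* 28 (1982), 129–137.

[6] B.-H. Juang and L. R. Rabiner. The segmental K-means algorithm for estimating parameters of hidden Markov models. *IEEE Transactions on Acoustics, Speech, and Signal Processing* 38 (1990), 1639–1641.

[7] E. R. Barnes, A. J. Hoffman and U. G. Rothblum. Optimal partitions having disjoint convex and conic hulls. *Mathematical Programming* 54 (1992), 69–86.

[8] E. S. Page. A test for a change in a parameter occurring at an unknown point. *Biometrika* 42 (1955), 523–527.
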